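\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rems}[equation]{Remarks}
\newcommand{\nc}{\newcommand}
\nc{\dmo}{\DeclareMathOperator}
\dmo{\at}{at}\dmo{\ch}{ch}\dmo{\chara}{char}\dmo{\Der}{Der}\dmo{\Ext}{Ext}
\dmo{\HH}{HH}\dmo{\Hom}{Hom}\dmo{\id}{id}\dmo{\pr}{pr}\dmo{\Spec}{Spec}
\dmo{\THH}{THH}\dmo{\tr}{tr}
\nc{\bbA}{\mathbb{A}}\nc{\bbC}{\mathbb{C}}\nc{\bbL}{\mathbb{L}}\nc{\bbP}{\mathbb{P}}
\nc{\bbQ}{\mathbb{Q}}\nc{\bbZ}{\mathbb{Z}}\nc{\Qbar}{\overline{\bbQ}}
\nc{\cO}{\mathcal{O}}\nc{\cU}{\mathcal{U}}\nc{\cV}{\mathcal{V}}\nc{\cW}{\mathcal{W}}
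\nc{\cX}{\mathcal{X}}\nc{\cY}{\mathcal{Y}}
\nc{\Db}{\mathrm{D}^{\mathrm{b}}}\nc{\Dqc}{\mathrm{D}^{\mathrm{qcoh}}}
\nc{\MMod}{\text{-}\mathrm{Mod}}\nc{\eps}{\epsilon}\nc{\too}{\longrightarrow}

\begin{document}

\title[A Belyi theorem for derived categories]{Separable extensions of projective space\\ and a Belyi theorem for derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the derived category of a smooth projective variety is a separable extension of the derived category of any smooth projective variety of larger dimension. We also determine when such an extension is given by a separable Fourier-Mukai kernel. Over projective space, this happens exactly for the varieties defined over a number field and, in large characteristic~$p$, exactly for those which lift modulo~$p^2$.
\end{abstract}

\subjclass[2020]{14F08, 18G80, 19D55, 14G32}
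\keywords{Separable extension, derived category, Belyi theorem, field of definition}

\maketitle

\section{Introduction}

Balmer proved in~\cite{Balmer16} that a separated \'etale morphism induces a \emph{separable extension} of derived categories: one category consists of the modules over a separable monad on the other. He asked whether all commutative separable ring objects arise in this way, and he proposed to study separable extensions in their own right, without a tensor product. Neeman~\cite{Neeman18} answered the question on ring objects for noetherian schemes. Up to smashing localization, they are all \'etale.

We prove two theorems about the tensor-free problem. Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field, and set $n=\dim X$.

The first says that, in characteristic zero, \emph{the derived category of $X$ is a separable extension of that of $Y$ as soon as $\dim Y>n$}. This is Theorem~\ref{thm:all}. In particular, every $n$-fold is obtained from~$\bbP^{n+1}$ by a separable monad, although $\bbP^{n+1}$ has no non-trivial connected finite \'etale cover. Over~$\bbC$, no such extension exists when $\dim Y<n$, so the problem is settled whenever the dimensions differ.

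These monads need not be linear over the ground field, and the failure has arithmetic meaning. Write $X\preceq Y$ if an extension exists in which the functors and the separability datum all come from Fourier-Mukai kernels over the ground field. Our second result, Theorem~\ref{thm:criterion}, is a cohomological condition which is necessary and sufficient for $X\preceq Y$ when $\dim Y>n$. It has the following consequences.
\begin{enumerate}
\item A complex variety $X$ is defined over a number field if and only if $X\preceq\bbP^{n+1}$ (Theorem~\ref{thm:Belyi}).
\item In characteristic $p>2n$, the variety $X$ lifts modulo $p^2$ if and only if $X\preceq\bbP^{n+1}$ (Theorem~\ref{thm:W2}).
\item In characteristic zero and for $\dim Y\geq2$, we have $X\preceq Y^n$ if and only if every algebraically closed field of definition of $Y$ is one of~$X$ (Theorem~\ref{thm:fields}).
\end{enumerate}
Belyi's theorem~\cite{Belyi79} recognizes the curves defined over number fields as the \'etale covers of $\bbP^1\smallsetminus\{0,1,\infty\}$, suitably compactified. Statement~(1) is an analogue in every dimension, with separable extensions in the role of \'etale covers. It neither uses nor reproves Belyi's theorem. The condition in~(2) is the hypothesis of Deligne and Illusie~\cite{DI87}.

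Two earlier ideas enter the proofs. Separability is detected by a non-vanishing trace, as in the work of Carqueville and Runkel on orbifold completion~\cite{CR16}. And the relative $K$-theory of a first-order thickening is computed by absolute differential forms. This goes back to Bloch~\cite{Bloch73} and Goodwillie~\cite{Goodwillie86}, and it was applied to cycles, also with supports, in~\cite{GG05,DHY18}. We combine the two, using Thomason's localization theorem to turn a cohomology class into a kernel.

\section{Reminder on kernels}

\begin{Conv}
The field $k$ is algebraically closed. A \emph{variety} is a smooth, projective and connected $k$-scheme. The varieties $X$ and $Y$ have dimensions $n\geq1$ and $m\geq 1$, and $\chara k$ is zero or a prime $p>n$. We write $\Omega_X$, $\Theta_X$ and $\omega_X$ for the cotangent, tangent and canonical bundles over~$k$. Functors are derived, and obvious pull-backs are sometimes omitted. Signs will play no role.
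\end{Conv}

\begin{Def}
\label{def:ext}
We call $\Dqc(X)$ a \emph{separable extension} of $\Dqc(Y)$ if there is an adjunction of exact functors
\[
F:\Dqc(Y)\rightleftarrows\Dqc(X):U,
\]
both preserving coproducts and perfect complexes, whose counit $FU\to\mathrm{Id}$ has a natural section compatible with suspension. Such extensions can be composed.
\end{Def}

By~\cite[Lemma~2.10]{Balmer15}, a split counit between idempotent-complete categories makes the monad $\bbA=UF$ separable and the Eilenberg-Moore comparison functor an equivalence. So $\bbA$ is a smashing separable monad in the sense of~\cite{Balmer16}, and
\begin{equation}
\label{eq:modules}
\Dqc(X)\cong\bbA\MMod_{\Dqc(Y)}
\qquad\text{and}\qquad
\Db(X)\cong\bbA\MMod_{\Db(Y)}\,.
\end{equation}

A kernel $E\in\Db(X\times Y)$ defines a functor $\Phi_E:\Dqc(X)\to\Dqc(Y)$. We denote convolution by~$*$, so that $\Phi_{H*G}\cong\Phi_H\Phi_G$. The left adjoint of $\Phi_E$ has kernel $E^L=E^\vee\otimes\omega_Y[m]$. This adjunction already holds among kernels~\cite{CW10}, with a counit $\eps:E^L*E\to\cO_\Delta$ in $\Db(X\times X)$. For $M\in\Db(X\times X)$ it gives an isomorphism
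\begin{equation}
\label{eq:adj}
\Hom(E^L*E,M)\cong\Hom(E,E*M),
\end{equation}
which maps $u\circ\eps$ to $E*u$ for every $u:\cO_\Delta\to M$.

\begin{Def}
The kernel $E$ is \emph{separable} if $\eps$ has a section. We write $X\preceq Y$ if there is a separable kernel on $X\times Y$. In that case $\Dqc(X)$ is a separable extension of~$\Dqc(Y)$, with $U=\Phi_E$.
\end{Def}

\begin{Exa}
\label{exa:finite}
The graph of a finite \'etale morphism $X\to Y$ is separable. This is the situation of~\cite{Balmer16}. In characteristic zero, a finite surjective morphism $h:Y\to X$ in the opposite direction also gives $X\preceq Y$, with $U=h^*$. Indeed, the counit is then dual to $\cO_X\to h_*\cO_Y$, which the trace splits.
\end{Exa}

We next recall Atiyah classes, following~\cite[Chap.\,IV and V]{Illusie71}. A perfect complex $E$ on a $k$-scheme $T$ has an Atiyah class $\at(E):E\to E\otimes\Omega_T[1]$, with powers $\at^j(E):E\to E\otimes\Omega^j_T[j]$. The class $\tr(\at^j(E))\in H^j(T,\Omega_T^j)$ is natural in~$T$ and additive in~$E$. On $T=X\times Y$ we have $\at(E)=\at_X(E)+\at_Y(E)$, according to the decomposition $\Omega_T=\Omega_X\oplus\Omega_Y$.

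The first neighborhood of the diagonal of $X$ defines $\alpha:\cO_\Delta\to\Delta_*\Omega_X[1]$. Its powers $\alpha^j:\cO_\Delta\to\Delta_*\Omega^j_X[j]$ satisfy $E*\alpha^j=\pm\at^j_X(E)$. Since $n!$ is invertible, the Hochschild-Kostant-Rosenberg theorem~\cite{Yekutieli02,Caldararu05} says that, for every vector bundle $M$ on~$X$, the map $(u_j)_j\mapsto\sum_j\Delta_*(u_j)\circ\alpha^j$ is an isomorphism
\begin{equation}
\label{eq:HKR}
\bigoplus_j\Ext_X^{i-j}(\Omega^j_X,M)\overset{\sim}\too\Ext^i_{X\times X}(\cO_\Delta,\Delta_*M).
\end{equation}

Finally, let $\bbL_T$ be the cotangent complex of a variety $T$ \emph{over~$\bbZ$}, and let $\bbL^j_T$ be its $j$-th derived exterior power. There is an exact triangle
\begin{equation}
\label{eq:KS}
\bbL_k\otimes_k\cO_T\too\bbL_T\too\Omega_T\overset{\kappa_T}\too\bbL_k\otimes_k\cO_T[1].
\end{equation}
We call $\kappa_T$ the \emph{absolute Kodaira-Spencer class}. Atiyah classes of perfect complexes lift from $\Omega_T$ to~$\bbL_T$. The meaning of $\kappa_T$ depends on the characteristic.

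In characteristic zero, $\bbL_T^j=\Omega^j_{T/\bbQ}$ and $\kappa_T\in H^1(T,\Theta_T)\otimes_k\Omega_{k/\bbQ}$. Each derivation $\partial$ of $k$ thus gives a class $\kappa_T(\partial)\in H^1(T,\Theta_T)$. By a theorem of Buium~\cite{Buium86}, see also~\cite{Gillet02}, the variety $T$ has a smallest algebraically closed field of definition $k_T\subseteq k$, and
\begin{equation}
\label{eq:Buium}
\kappa_T(\partial)=0\quad\Longleftrightarrow\quad\partial(k_T)=0.
\end{equation}
In particular, $\kappa_T=0$ if and only if $T$ is defined over~$\Qbar$.

In characteristic~$p$, we have $\bbL_k\simeq k[1]$. The class $\kappa_T\in H^2(T,\Theta_T)$ is the obstruction to lifting $T$ to the ring $W_2(k)$ of Witt vectors of length two~\cite[Chap.\,III]{Illusie71}.

\section{Separable kernels and the absolute cotangent complex}

Put $T=X\times Y$ and $L=\omega_X^{-1}\boxtimes\omega_Y$. The projection $\Omega^n_T\to\pr_X^*\omega_X$ and the K\"unneth formula define a linear form
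\[
\tau:H^m(T,\Omega^n_T\otimes L)\too H^m(T,\pr_Y^*\omega_Y)\too H^0(X,\cO_X)\otimes H^m(Y,\omega_Y)=k.
\]
This form is never zero. The point is whether it remains non-zero on absolute forms. For a class $\eta$ with coefficients in $\bbL^n_T$, we write $\bar\eta$ for its image with coefficients in~$\Omega^n_T$, forgetting supports if there are any.

\begin{Thm}
\label{thm:criterion}
Suppose that $m>n$, and that $\chara k$ is zero or a prime $p\geq m+n$. Then $X\preceq Y$ if and only if there exists
\[
\eta\in H^m(X\times Y,\,\bbL^n_{X\times Y}\otimes L)\qquad\text{with}\qquad\tau(\bar\eta)\neq0.
\]
If moreover $m=n+1$ and $\eta$ comes from cohomology with supports in a closed subset $Z\subseteq X\times Y$, then there is a separable kernel supported on~$Z$.
\end{Thm}

\begin{Lem}
\label{lem:trace}
A kernel $E\in\Db(X\times Y)$ is separable if and only if there exists a morphism $\phi:E\to E\otimes L[m-n]$ such that $\tau\big(\tr(\phi\circ\at^n(E))\big)\neq0$.
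\end{Lem}

\begin{proof}
Since $\Hom(\cO_\Delta,\cO_\Delta)=k$, the counit $\eps$ has a section if and only if it induces a non-zero map $\Hom(\cO_\Delta,E^L*E)\to\Hom(\cO_\Delta,\cO_\Delta)$. By Serre duality on $X\times X$, the transposed map is
\[
-\circ\eps:\ \Hom\big(\cO_\Delta,\Delta_*\omega_X^{\otimes2}[2n]\big)\too\Hom\big(E^L*E,\Delta_*\omega_X^{\otimes2}[2n]\big).
\]
By~\eqref{eq:HKR}, its source is spanned by $\xi=\Delta_*(c)\circ\alpha^n$, where $c$ is a generator of $H^n(X,\omega_X)=\Ext^n_X(\omega_X,\omega_X^{\otimes2})$. So by~\eqref{eq:adj}, $E$ is separable if and only if
\[
E*\xi=\pm\,c\cdot\at_X^n(E)\ :\ E\too E\otimes\omega_X^{\otimes2}[2n]
\]
is non-zero. Now use Serre duality on~$T$. The dual of $\Hom(E,E\otimes\omega_X^{\otimes2}[2n])$ is $\Hom(E,E\otimes L[m-n])$. The pairing of $E*\xi$ with $\phi$ is $\pm\int_T c\cdot\tr(\phi\circ\at_X^n(E))$, which is a fixed non-zero multiple of $\tau(\tr(\phi\circ\at^n(E)))$.
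\end{proof}

It remains to produce traces. A complex is called \emph{$c$-connective} if its homology vanishes in degrees below~$c$, and similarly for spectra.

\begin{Lem}
\label{lem:K}
Let $T$ be a variety of dimension~$d$, let $V$ be a vector bundle on~$T$, and let $n,r\geq1$. In characteristic~$p$, assume that $p\geq d$ and $p>n+1$. For every $\eta\in H^{n+r}(T,\bbL_T^n\otimes V)$, there exist a perfect complex $E$ and a morphism $\phi:E\to E\otimes V[r]$ such that
\[
\tr(\phi\circ\at^n(E))=\bar\eta\qquad\text{in }H^{n+r}(T,\Omega^n_T\otimes V).
\]
If $r=1$ and $\eta$ comes from $H_Z^{n+1}(T,\bbL_T^n\otimes V)$ for a closed subset~$Z$, then $E$ can be chosen with support in~$Z$.
\end{Lem}

\begin{proof}
We assume $r=1$ until the last step, and we regard $\eta$ as a class with supports in~$Z$, possibly with $Z=T$.

\smallskip\noindent\emph{Step 1: First-order deformations.}
Let $i:T\to T'=\Spec_T(\cO_T\oplus V)$ be the trivial square-zero thickening. Since $i^*\Omega_{T'}=\Omega_T\oplus V$ (underived pull-back), there is a projection
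\[
\rho:\Omega^{n+1}_{T'}\too i_*\Lambda^{n+1}(\Omega_T\oplus V)\too i_*(\Omega^n_T\otimes V).
\]
It satisfies $\rho(d(v\beta))=\beta\otimes v$ for local sections $v$ of~$V$ and $\beta$ of~$\Omega_T^n$. Let $E'$ be a perfect complex on~$T'$ and let $E=i^*E'$. The Atiyah class of $E'$ restricts to a pair $(\at(E),\phi)$ with $\phi:E\to E\otimes V[1]$. By cyclicity of the trace,
\begin{equation}
\label{eq:rho}
\rho\big(\tr(\at^{n+1}(E'))\big)=\pm(n+1)\,\tr(\phi\circ\at^n(E)).
\end{equation}

\smallskip\noindent\emph{Step 2: The Dennis trace.}
For a commutative $k$-algebra $A$ and $j!$ invertible, the formula $e_j(a_0\otimes\cdots\otimes a_j)=\frac1{j!}a_0\,da_1\cdots da_j$ defines a chain map $e_j:\HH(A/k)\to\Omega^j_A[j]$. These maps satisfy $e_{n+1}B=d\,e_n$, where $B$ is Connes' operator~\cite[\S\,2.3]{Loday98}. Composing $e_j$ with the Dennis trace and sheafifying, we get a natural homomorphism $\ch_j:K_0(S)\to H^j(S,\Omega^j_S)$ for projective $k$-schemes~$S$.

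There is a constant $c_j\in k$ such that $\ch_j=c_j\tr(\at^j(-))$ on all such~$S$. This is the splitting principle. Choose $c_j$ so that the equality holds for $\cO(1)$ on~$\bbP^N$, for all $N\geq j$. It then holds for globally generated line bundles. These generate $K_0$ of a full flag variety, so it holds there. It therefore holds on Grassmannians, whose Hodge cohomology injects into that of flag varieties. Hence it holds for all globally generated vector bundles, and these generate~$K_0(S)$.

In view of~\eqref{eq:rho}, and since we may rescale~$\phi$, it now suffices to find a perfect complex $E'$ on~$T'$, supported on~$Z$, such that $\rho(\ch_{n+1}(E'))=\pm\bar\eta$.

\smallskip\noindent\emph{Step 3: The part of weight one.}
Let $\Spec A\subseteq T$ be an affine open subset, and let $M$ be the module of sections of~$V$ on it. Let $\widetilde K$ be the fiber of $K(A\oplus M)\to K(A)$. Placing $M$ in weight one gives an $S^1$-equivariant decomposition
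\[
\THH(A\oplus M)=\THH(A)\oplus\bigoplus_{w\geq1}C_w\,.
\]
Here $C_w$ is $(w-1)$-connective, the Frobenius multiplies weights by~$p$, and $C_1\simeq S^1_+\otimes C$ is induced from $C=\THH(A)\otimes_AM$. See~\cite{LM12} and~\cite[App.\,A]{AMMN22}. Hence $C_1^{tS^1}=0$ and $C_1^{hS^1}\simeq\Sigma C$, and the resulting map $\Sigma C\to C_1$ is Connes' operator. The cyclotomic trace thus gives a map
\[
a:\widetilde K\too C_1^{hS^1}\simeq\Sigma C.
\]
The formula for $e_j$ also makes sense on polynomial algebras over $\bbQ$ or~$\bbZ_{(p)}$. By left Kan extension it gives $A$-linear maps $\THH(A)\to\HH(A/\bbZ)\to\bbL_A^j[j]$. For $j=n$ we obtain
\[
b:\Sigma C\too\bbL_A^n\otimes_AM[n+1].
\]
The map $\rho$ vanishes outside weight one, and $\rho\,e_{n+1}B=\rho\,d\,e_n$. So the composite of the Dennis trace with $\rho\,e_{n+1}$ agrees on~$\widetilde K$, up to sign, with $b\circ a$ followed by $\bbL^n_A\to\Omega^n_A$. Everything here is natural in the affine open subset.

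\smallskip\noindent\emph{Step 4: Surjectivity.}
Sheafify on~$T$, and let $\Gamma_Z$ denote sections with supports in~$Z$. By Thomason's localization and descent theorems~\cite[7.4 and 8.1]{TT90}, the group $\pi_0\Gamma_Z\widetilde K$ is a direct summand of the Grothendieck group of perfect complexes on $T'$ supported on~$Z$. Every element of the latter is the class of such a complex. So it is enough to prove that $a$ and $b$ are surjective on~$\pi_0\Gamma_Z$.

Note that a map whose fiber is $d$-connective on affine open subsets is surjective on $\pi_0\Gamma_Z$. Indeed, $H^i_Z$ vanishes on all sheaves for $i>d$, so the descent spectral sequence gives $\pi_{-1}\Gamma_Z=0$ for the fiber.

The Dundas-Goodwillie-McCarthy theorem~\cite[Thm.\,7.0.0.2]{DGM13} identifies $\widetilde K$ with relative topological cyclic homology. The formula of Nikolaus and Scholze~\cite[Cor.\,1.5]{NS18} and the growing connectivity of the $C_w$ then give
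\[
\widetilde K\simeq\mathrm{fib}\Big(\mathrm{can}-\varphi:\prod_{w\geq1}C_w^{hS^1}\too\prod_{w\geq1}(C_w^{tS^1})^\wedge\Big),
\]
where $(-)^\wedge$ is profinite completion. In characteristic zero the target vanishes, so $a$ is the projection onto a direct factor. This case is Goodwillie's theorem~\cite{Goodwillie86}.

In characteristic~$p$, the completion changes nothing. The weights $1,p,p^2,\ldots$ form a direct factor $Q$ of~$\widetilde K$, through which $a$ factors. The fiber of $Q\to\Sigma C$ is given by the same formula, restricted to the weights $p^j$ with $j\geq1$. It is therefore the limit of a tower whose layers are the fibers of $\mathrm{can}$ in these weights, namely the spectra $\Sigma(C_{p^j})_{hS^1}$. The $j$-th layer is $p^j$-connective, so the limit is $p$-connective. As $p\geq d$, the map $a$ is surjective on~$\pi_0\Gamma_Z$.

We turn to~$b$. In characteristic zero, $\THH(A)\simeq\bigoplus_j\bbL_A^j[j]$, so $b$ is again a projection. In characteristic~$p$, the map $\THH(A)\to\HH(A/\bbZ)$ has $(2p-2)$-connective fiber, because $\pi_i(H\bbZ\otimes H\bbZ)_{(p)}=0$ for $0<i<2p-2$. The map $\HH(A/\bbZ)\to\bigoplus_{j<p}\bbL_A^j[j]$ has $p$-connective fiber, by left Kan extension from polynomial algebras. Since $n<p$ and $p\geq d$, the map $b$ is surjective on~$\pi_0\Gamma_Z$. This proves the case $r=1$.

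\smallskip\noindent\emph{Step 5: Induction on $r$.}
Let $r\geq2$. By~\eqref{eq:KS}, the complex $\bbL^n_T$ has a finite filtration whose quotients are direct sums of copies of the $\Omega^j_T$, placed in non-positive cohomological degrees. So $H^{n+r}(T,\bbL^n_T\otimes V(t))=0$ for $t\gg0$. Choose an exact sequence of vector bundles
\[
0\too V\too V(t)^{\oplus N}\too V_1\too0.
\]
Then $\eta$ is the image of a class $\eta_1\in H^{n+r-1}(T,\bbL_T^n\otimes V_1)$ under the connecting morphism $\delta:V_1\to V[1]$. By induction, $\bar\eta_1$ is the trace attached to some $\phi_1:E\to E\otimes V_1[r-1]$. Take $\phi=\pm\delta\circ\phi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $E$ be separable, and let $\phi$ be as in Lemma~\ref{lem:trace}. Since $\at(E)$ lifts to~$\bbL_T$, the class $\tr(\phi\circ\at^n(E))$ is of the form $\bar\eta$, and $\tau(\bar\eta)\neq0$. Conversely, given~$\eta$, apply Lemma~\ref{lem:K} with $V=L$, $r=m-n$ and $d=m+n$. In characteristic~$p$ we do have $p\geq m+n>n+1$. The resulting kernel is separable by Lemma~\ref{lem:trace}.
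\end{proof}

\begin{Cor}
\label{cor:graph}
Under the hypotheses of Theorem~\ref{thm:criterion}, if $\kappa_X=0$ then $X\preceq Y$. If moreover $m=n+1$, then the graph of any morphism $X\to Y$ contains the support of a separable kernel.
\end{Cor}

\begin{proof}
If $\kappa_X=0$ then $\bbL_X\to\Omega_X$ has a section, hence so does $\bbL_X^n\to\omega_X$. Using $\pr_X^*\bbL^n_X\to\bbL^n_T$, we get a section of $\bbL^n_T\otimes L\to\pr_Y^*\omega_Y$. Let $Z$ be the graph of a morphism $X\to Y$, for instance a constant one. It is a section of~$\pr_X$, so its fundamental class in $H^m_Z(T,\pr_Y^*\omega_Y)$ has trace~$1$ in $H^0(X,\cO_X)$. The image of this class in $H^m_Z(T,\bbL^n_T\otimes L)$ is the required~$\eta$.
\end{proof}

\section{Belyi's theorem for derived categories}

We now read the criterion in terms of fields of definition and of liftings.

\begin{Thm}
\label{thm:Belyi}
Let $X$ be a variety of dimension $n$ in characteristic zero. The following are equivalent:
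\begin{enumerate}[\rm(i)]
\item $X$ is defined over a number field.
\item $X\preceq Y$ for every variety $Y$ of dimension greater than~$n$.
\item $X\preceq\bbP^{n+1}$.
\item $X\preceq Y$ for some variety $Y$ defined over a number field.
\end{enumerate}
\end{Thm}

\begin{Thm}
\label{thm:W2}
Let $X$ be a variety of dimension $n$ in characteristic $p>2n$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ lifts to $W_2(k)$.
\item $X\preceq\bbP^{n+1}$.
\item $X\preceq Y$ for some variety $Y$ which lifts to~$W_2(k)$.
\end{enumerate}
\end{Thm}

The descent half of both theorems is a rigidity statement: a separable extension cannot deform unless its base does. The countability theorem of Anel and To\"en for Fourier-Mukai partners~\cite{AT09} is a result of the same kind.

\begin{Lem}
\label{lem:rigid}
Suppose that $X\preceq Y$. In characteristic~$p$, if $\kappa_Y=0$ then $\kappa_X=0$. In characteristic zero, if $\kappa_Y(\partial)=0$ for a derivation $\partial$ of~$k$, then $\kappa_X(\partial)=0$.
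\end{Lem}

\begin{proof}
In characteristic zero, abbreviate $\kappa(\partial)$ to~$\kappa$. Let $E$ be a separable kernel. Since $\at(E)$ lifts to $\bbL_{X\times Y}$, we have $\kappa_{X\times Y}\circ\at(E)=0$. By functoriality of~\eqref{eq:KS}, this reads
\begin{equation}
\label{eq:balance}
\kappa_X\circ\at_X(E)+\kappa_Y\circ\at_Y(E)=0.
\end{equation}
So if $\kappa_Y=0$, the morphism $u=\Delta_*(\kappa_X)\circ\alpha$ satisfies $E*u=0$. By~\eqref{eq:adj} we get $u\circ\eps=0$. Since $\eps$ has a section, $u=0$. Then $\kappa_X=0$ by~\eqref{eq:HKR}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Belyi} and~\ref{thm:W2}]
In both cases (i) means $\kappa_X=0$. It implies (ii) by Corollary~\ref{cor:graph}. For Theorem~\ref{thm:W2}, note that $p>2n$ is the condition $p\geq m+n$ for $m=n+1$. Each further condition obviously implies the next one, and the last one implies $\kappa_X=0$ by Lemma~\ref{lem:rigid}.
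\end{proof}

\begin{Rem}
One cannot replace $\bbP^{n+1}$ by $\bbP^n$ in general. If a curve $X$ satisfies $X\preceq\bbP^1$, then Beilinson's resolution makes $\cO_\Delta$ a direct summand of the cone of a morphism between two external products on $X\times X$. By Olander~\cite{Olander21a}, this is impossible in positive genus.
\end{Rem}

Transcendental moduli are detected as well.

\begin{Thm}
\label{thm:fields}
Suppose that $\chara k=0$, and let $N\geq n$ be such that $Nm>n$. Then $X\preceq Y^N$ if and only if $k_X\subseteq k_Y$. In particular, if $X$ is a curve and $\dim Y\geq2$, then $X\preceq Y$ if and only if $k_X\subseteq k_Y$.
\end{Thm}

\begin{proof}
Suppose that $X\preceq Y^N$. By Lemma~\ref{lem:rigid} and~\eqref{eq:Buium}, every derivation of $k$ which kills $k_Y$ kills~$k_X$. Since $k_Y$ is algebraically closed, $k_X\subseteq k_Y$.

Conversely, suppose that $k_X\subseteq k_Y$. On $T=X\times Y$, consider the exact sequence
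\[
0\too\pr_Y^*\Omega_{Y/\bbQ}\too\Omega_{T/\bbQ}\too\pr_X^*\Omega_X\too0
\]
and tensor it with $\Theta_X\boxtimes\omega_Y$. Let $c_Y$ be a generator of $H^m(Y,\omega_Y)$. We claim that $\id\otimes c_Y\in H^0(X,\Omega_X\otimes\Theta_X)\otimes H^m(Y,\omega_Y)$ lifts to a class
\[
\theta\in H^m\big(T,\Omega_{T/\bbQ}\otimes(\Theta_X\boxtimes\omega_Y)\big).
\]
The above sequence is a push-out of the pull-back of~\eqref{eq:KS} for~$X$. So the obstruction is the image of $\kappa_X\in H^1(X,\Theta_X)\otimes\Omega_{k/\bbQ}$ under $1\otimes\iota$, where $\iota$ is the second map of the exact sequence
\[
H^{m-1}(Y,\Omega_Y\otimes\omega_Y)\too\Omega_{k/\bbQ}\otimes H^m(Y,\omega_Y)\overset{\iota}\too H^m(Y,\Omega_{Y/\bbQ}\otimes\omega_Y).
\]
Let $\lambda$ be a linear form on the target of~$\iota$. Then $\partial=\lambda\circ\iota$ is a derivation of $k$ which vanishes on the image of the first map. By Serre duality this means $\kappa_Y(\partial)=0$. Hence $\kappa_X(\partial)=0$, by~\eqref{eq:Buium} and our assumption. As $\lambda$ is arbitrary, the obstruction vanishes and the claim follows.

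On $X\times Y^N$, multiply the pull-backs of $\theta$ along the first $n$ projections to $X\times Y$ and the pull-backs of $c_Y$ along the last $N-n$ projections to~$Y$. Take exterior products of the $n$ one-forms and of the $n$ tangent vectors. We obtain a class
\[
\eta\in H^{Nm}\big(X\times Y^N,\ \Omega^n_{X\times Y^N/\bbQ}\otimes(\omega_X^{-1}\boxtimes\omega_{Y^N})\big).
\]
The $n$-th exterior power of $\id\in\Omega_X\otimes\Theta_X$ is $\pm n!$, so $\tau(\bar\eta)\neq0$. We conclude by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{Exa}
The bound $N\geq n$ is sharp. Let $C$ be an elliptic curve with transcendental $j$-invariant, and choose $\partial$ with $\kappa_C(\partial)\neq0$. Take $X=C^n$ and $Y=C\times\bbP^s$, so that $k_X=k_Y$. For a variety $W$, let $u_W\in\HH^2(W)$ be the class given by $\kappa_W(\partial)$ under~\eqref{eq:HKR}. We have $u_C\neq0$ and $u_C^2=0$. By the K\"unneth formula, $u_X^n\neq0$, whereas $u_{Y^N}^n=0$ for $N<n$. For such $N$, equation~\eqref{eq:balance} gives $E*u_X^n=0$ for every kernel $E$ on $X\times Y^N$. So none is separable, however large $s$ may be.
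\end{Exa}

\section{Separable extensions without a ground field}

Definition~\ref{def:ext} does not mention~$k$. Once $k$-linearity is dropped, the obstructions of the previous section disappear in characteristic zero.

\begin{Thm}
\label{thm:all}
Let $X$ and $Y$ be varieties in characteristic zero with $\dim X<\dim Y$. Then $\Dqc(X)$ is a separable extension of~$\Dqc(Y)$. Thus there is an exact, smashing and separable monad $\bbA$ on $\Dqc(Y)$, preserving perfect complexes, for which the equivalences~\eqref{eq:modules} hold.
\end{Thm}

The idea is to apply Corollary~\ref{cor:graph} to the total space of a family defined over~$\Qbar$. The control on supports lets us return to the generic fiber.

\begin{Lem}
\label{lem:generic}
Let $k_0\subseteq k$ be algebraically closed fields of characteristic zero. Let $\cX\to S$ and $\cY\to S$ be morphisms of varieties over~$k_0$, and suppose that $k$ is an algebraic closure of $k_0(S)$. Assume that $X=\cX\times_S\Spec k$ and $Y=\cY\times_S\Spec k$ are varieties over~$k$. If there is a separable kernel on $\cX\times_{k_0}\cY$ supported on $\cX\times_S\cY$, then $\Dqc(X)$ is a separable extension of~$\Dqc(Y)$.
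\end{Lem}

\begin{proof}
Let $\cU,\cV,\cW$ range over $\{\cX,\cY\}$, with geometric generic fibers $U,V,W$. Call $G\in\Db(\cV\times_{k_0}\cW)$ \emph{vertical} if it is supported on $\cV\times_S\cW$, and \emph{strict} if it is a coherent sheaf on this subscheme. Every vertical kernel is a finite extension of shifts of strict ones. Vertical kernels are closed under convolution, and their convolution commutes with shrinking~$S$. We may therefore assume that $S$ is affine and that $\cX$ and $\cY$ are flat over it.

Let $\Lambda$ be the localization of $k\otimes_{k_0}k$ at the kernel of multiplication. For a vertical kernel~$G$, let $G'$ be its pull-back along the flat morphism $V\times_{k_0}W\to\cV\times_{k_0}\cW$, and put
\[
\widetilde G=G'\otimes_{k\otimes_{k_0}k}\Lambda\ \in\ \Dqc(V\times_{k_0}W).
\]
Since $k$ is separable algebraic over $k_0(S)$, the localization of $k\otimes_{k_0(S)}k$ at the kernel of multiplication is~$k$. So if $G$ is strict, $\widetilde G$ is the push-forward of the coherent sheaf $G\otimes_{\cO_S}k$ from $V\times_kW$. In particular $\widetilde{\cO_\Delta}=\cO_\Delta$.

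The kernel $\widetilde G$ defines an exact, coproduct-preserving functor $\Dqc(V)\to\Dqc(W)$. For $G$ strict, this is an ordinary Fourier-Mukai transform over~$k$, so it preserves perfect complexes. By d\'evissage, it does so for every vertical~$G$.

Let $G$ on $\cU\times_{k_0}\cV$ and $H$ on $\cV\times_{k_0}\cW$ be vertical. Pulling back along $V\to\cV$ in the middle variable, and then localizing, gives a natural morphism
\[
(H*G)'\too H'*G'\too\widetilde H*\widetilde G.
\]
We claim that it induces an isomorphism $\widetilde{H*G}\cong\widetilde H*\widetilde G$. That is, the target is $\Lambda$-local, and the morphism becomes invertible after tensoring with~$\Lambda$. Both assertions are stable under extensions in $G$ and in~$H$, so we may assume both kernels strict. By flatness, the subschemes $(\cU\times_S\cV)\times_{k_0}\cW$ and $\cU\times_{k_0}(\cV\times_S\cW)$ of the triple product are Tor-independent. Hence $H*G$ is the push-forward of the convolution relative to~$S$. In the same way, $\widetilde H*\widetilde G$ is the push-forward of the convolution of $H\otimes_{\cO_S}k$ and $G\otimes_{\cO_S}k$ relative to~$k$. The claim is now flat base-change along $\Spec k\to S$.

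These isomorphisms are induced by pull-back and localization, so they respect the associativity and unit constraints. Consequently $G\mapsto\widetilde G$ carries adjunctions of vertical kernels to adjunctions. If $E$ is vertical and separable, then $E^L$ is vertical too. So $\widetilde{E^L}$ and $\widetilde E$ define adjoint functors, and the section of $\eps$ yields a section of their counit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
First observe that $\bbP^{n+1}\preceq Y$. If $\dim Y>n+1$, this follows from Theorem~\ref{thm:Belyi}. If $\dim Y=n+1$, apply Example~\ref{exa:finite} to a finite projection $Y\to\bbP^{n+1}$. Since separable extensions can be composed, we may assume that $Y=\bbP^{n+1}$.

The variety $X$ is defined over a subfield $K\subseteq k$ which is finitely generated over~$\Qbar$. By resolution of singularities, there is a morphism $f:\cX\to S$ of smooth projective connected $\Qbar$-schemes with $\Qbar(S)=K$ and geometric generic fiber~$X$. Choose a transcendence basis of $k$ over~$K$, and let $k_0\subseteq k$ be the algebraic closure of the field it generates over~$\Qbar$. Extend scalars in $f$ from $\Qbar$ to~$k_0$. Then $k$ is an algebraic closure of $k_0(S)$, the geometric generic fiber is still~$X$, and $\kappa_{\cX}=0$.

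Put $\cY=S\times_{k_0}\bbP_{k_0}^{n+1}$, so that $\dim\cY=\dim\cX+1$. Let $g:\cX\to\cY$ have first component~$f$ and constant second component. By Corollary~\ref{cor:graph} over~$k_0$, there is a separable kernel supported on the graph of~$g$. This graph lies in $\cX\times_S\cY$, and Lemma~\ref{lem:generic} finishes the proof.
\end{proof}

\begin{Rems}
We comment on the scope of the results.
\begin{enumerate}[(1)]
\item Over an uncountable field, a separable extension forces $\dim X\leq\dim Y$. Indeed, every object of $\Db(X)$ is then a direct summand of an object coming from~$\Db(Y)$, so the countable Rouquier dimension of $\Db(X)$ is at most that of~$\Db(Y)$. Olander~\cite{Olander21b} shows that this invariant equals the dimension of the variety.
\item The functors of Theorem~\ref{thm:all} are linear over $k_0$, and their kernels live on an infinitesimal neighborhood of $X\times_kY$ in $X\times_{k_0}Y$. For $Y=\bbP^{n+1}$ and $X$ not defined over~$\Qbar$, Theorem~\ref{thm:Belyi} shows that no separable kernel on $X\times_kY$ itself exists.
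\item We do not decide the case $\dim X=\dim Y$. Lemma~\ref{lem:trace} still applies, but $\phi$ then has degree zero and no longer comes from a first-order deformation.
\end{enumerate}
\end{Rems}

\begin{Cor}
Let $X^\circ$ be a smooth connected quasi-projective $k$-scheme of dimension $n\geq1$, in characteristic zero. Then $\Dqc(X^\circ)\cong\bbA\MMod_{\Dqc(\bbP^{n+1})}$ for an exact, smashing and separable monad~$\bbA$.
\end{Cor}

\begin{proof}
Choose an open immersion $j:X^\circ\to X$ into a variety. The functor $j_*$ preserves coproducts, and the counit $j^*j_*\to\mathrm{Id}$ is invertible. Compose this adjunction with the one of Theorem~\ref{thm:all} and apply~\cite[Lemma~2.10]{Balmer15}.
\end{proof}

\end{document}
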